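# Force Correlations in a Hierarchical Magnet: Proof of the Functional-RG Predictions to Two Loops

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the predictions of the functional renormalization group for the force correlator at depinning, for a hierarchical domain wall with large blocks. At the upper critical dimension the correlator converges to the one-loop Lambert function. Slightly below it we construct a scale-invariant state whose shape and roughness exponent, $\zeta=\epsilon/3+0.04777\ldots\epsilon^2+O(\epsilon^{2.9})$, are those of the two-loop theory. This includes the anomalous term that separates depinning from equilibrium. The results hold for all weak bare disorder in a fixed neighbourhood of the one-loop shape, and all remainders are bounded.

---

The functional renormalization group (FRG) describes a wall pulled through disorder by one function, the correlator of the effective pinning force [1,2]. Ter Burg, Bohn, Durin, Sommer and Wiese [3] extracted this function from Barkhausen noise. Their long-range samples, which are at the upper critical dimension $d_{\rm c}$, agree with the one-loop fixed point. Their short-range samples favour the two-loop fixed point of Ref. [4]. The expansion has since been carried to three loops [5].

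These predictions rest on a formal series, whose terms must be evaluated at a cusp and whose remainder has not been controlled. Exact solutions exist for a single particle, in a Brownian landscape (the ABBM model [6]) or an uncorrelated one [7], but they give other functions. Rigorous work has dealt mainly with pinning thresholds (see Ref. [8] for a survey) and with ground states [9]. We know of no model in which the one- or two-loop depinning fixed point has been derived with error bounds.

Here we give such a derivation. The fixed-point functions and the exponent are those of Refs. [1,2,4]. What is new is the proof that a driven system flows to them.

Our wall is hierarchical in the sense of Dyson [10]. Its sites are the leaves of a tree with branching number $b=\Lambda^d$, and they feel independent Gaussian forces. A node at level $n$ is tied to its parent by a spring $m_n^2\propto\Lambda^{n(d-d_{\rm c}/2)}$, with $d_{\rm c}=4$ for short-range and $d_{\rm c}=2$ for dipolar elasticity. When the parent is moved slowly forward to $w$, the node stops at its first stable position [11]. This position and its correlator are

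$$u_w=\inf\{u:\ u+G(u)>w\},\qquad \hat\Delta(w)={\rm Cov}(u_w,u_0),\tag{1}$$

where $m_n^2G$ is the force holding the node back. The parent in turn feels $G(w)=(m_n^2/m_{n+1}^2)\sum_{i=1}^b(w-u^i_w)$. The covariance of this sum is $e^\epsilon\hat\Delta$, with $\epsilon=(d_{\rm c}-d)\ln\Lambda$, and its mean only shifts $w$.

Following Dawson and Greven [12], we let $b\to\infty$, keeping $\epsilon$ fixed, so that the sum becomes Gaussian. The model is defined by the resulting recursion: at level $n$, $G$ is a centred stationary Gaussian process of covariance $\Delta_n$, and

$$\Delta_{n+1}=e^\epsilon\hat\Delta_n.\tag{2}$$

Each step is a non-Markovian first-passage problem, with avalanches.

The two-loop FRG fixed-point equation [4] reads, with $D=\Delta(0)-\Delta$,

$$0=(\epsilon-2\zeta)\Delta+\zeta w\Delta'-\tfrac12(D^2)''-\tfrac12\big[D\,(D'^2+D'(0^+)^2)\big]''.\tag{3}$$

In equilibrium the anomalous term $D'(0^+)^2$ has the opposite sign. Equation (3) gives $\Delta\simeq\epsilon y_*$ and $\zeta\simeq\epsilon/3+\zeta_2\epsilon^2$, where

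$$y_*(x)=-\tfrac13W\big(-e^{-1-x^2/2}\big),\qquad \zeta_2=\Big(81\int_0^\infty y_*\Big)^{-1}=0.04777\ldots\tag{4}$$

and $W$ is the Lambert function. To compare with Eq. (2), define a coupling $g_n$, a correlation length $\rho_n$ and a shape $y_n$ by

$$g_{n+1}=g_ne^{\epsilon-g_n},\qquad \Delta_n(w)=g_n\rho_n^2\,y_n(|w|/\rho_n),\qquad \int_0^\infty y_n=\int_0^\infty y_*.\tag{5}$$

We write $|f|_{\rm loc}(x)$ for the root mean square of $f$ on $[x,x+g_n]$. This interval has the size of the largest typical avalanches.

**Theorem.** *There are constants $\eta,\bar g,c,C>0$ with the following property. Let $0<g_0\le\bar g$ and $0\le\epsilon\le g_0$. Let $y_0$ vanish at infinity and satisfy $|y_0''-y_*''|\le\eta e^{-x}$.*

*(a) If $\epsilon=0$, then $ng_n\to1$, the ratio $\rho_n/n^{1/3}$ has a finite positive limit, and uniformly in $x\ge0$*

$$|y_n-y_*|+|y_n'-y_*'|+|y_n''-y_*''|_{\rm loc}\le C(g_n/g_0)^c.$$

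*(b) If $\epsilon>0$, then $g_n\to\epsilon$, and for all large $n$*

$$\Big|\ln\frac{\rho_{n+1}}{\rho_n}-\frac\epsilon3-\zeta_2\epsilon^2\Big|\le C\epsilon^{2.9},$$

$$\|y_n-y_*-\epsilon y_2\|_{C^1}\le C\epsilon^{16/15},\qquad |y_n''-y_*''|_{\rm loc}\le C\epsilon^{0.9}.$$

*The function $y_2$ is given in Eq. (E1), and $\epsilon e^{-\epsilon/2}(y_*+\epsilon y_2)$ solves Eq. (3) through order $\epsilon^3$. Equation (2) also has an exactly self-similar solution obeying these bounds.*

**One step of the flow.** Let $M(r)=\sup_{u\le r}[u+G(u)]$. The proof starts from the exact identity

$$1-\hat\Delta''(w)=\int_0^\infty\mathbb E\,\delta\big(M(r)-M(0)-w\big)\,dr,\qquad w>0.\tag{6}$$

Replacing $M(r)$ by $r+G(r)$ makes the right side an explicit Gaussian integral (App. B). This is the Zel'dovich approximation of Burgers flow, whose relation to the static FRG is known [13]. It seems to discard the avalanches, but App. C shows that their corrections cancel through two loops. For smooth shapes the explicit map expands as

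$$\int_w^\infty\hat\Delta=\int_w^\infty\Delta+DD'+\tfrac16(D^3)'''+\dots\tag{7}$$

At $w=0$ the last term is $|\Delta'(0^+)|^3$, and it produces $\zeta_2$. Appendices D and E show that the errors do not accumulate under iteration.

**At the upper critical dimension.** Part (a) is the counterpart of the long-range magnets. The correlator keeps its cusp and decays at large distances, with the shape found in Ref. [3] and in contrast to the ABBM model. Since $n$ is proportional to the logarithm of the wall size, $\rho_n$ grows as the cube root of this logarithm.

**Below the upper critical dimension.** Part (b) gives the two-loop shape and the roughness exponent per level, $\zeta=\ln(\rho_{n+1}/\rho_n)$. In particular $\zeta>\epsilon/3$ for small $\epsilon$. The value $\epsilon/3$ proposed by Narayan and Fisher [2] is therefore not exact in this model.

**Anti-correlations.** The connected correlation of avalanches at distance $w$ is $-\hat\Delta''(w)$ [14]. By the theorem, the mean of $\hat\Delta_n''$ over $0<w<g_n\rho_n$ is

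$$\frac{2+o(1)}{9n}\quad(\epsilon=0),\qquad\qquad \frac29\,\epsilon+O(\epsilon^{1.9})\quad(\epsilon>0,\ n\text{ large}).$$

Nearby avalanches are thus anti-correlated. The number $2/9$ in the bound of Ref. [3] appears here as an amplitude independent of the bare disorder.

In summary, the two FRG predictions tested in Ref. [3] are theorems for the recursion (2). The result is limited to infinite branching, to small $\epsilon$, and to bare correlators near $y_*$, which already have a cusp. It does not cover Euclidean lattices or the extrapolation to $\epsilon=2$ needed for real short-range magnets. We also do not prove that the self-similar solution is unique.

---

# Supplementary Material

## Appendix A: Setting and Gaussian tools

### 1. The one-loop function

Put $\mathsf D_*=\frac13-y_*$, $\mathsf p_*=-y_*'$ and $K=y_*''$. With $t=3\mathsf D_*$, Eq. (4) says $x^2/2=-t-\ln(1-t)$. Hence $y_*$ is smooth on $[0,\infty)$, all its derivatives have Gaussian decay, $\mathsf p_*(0)=\frac13$, and

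$$\mathsf D_*\mathsf p_*=\frac{xy_*}3,\qquad K=\frac23(1-t)\sum_{j\ge0}\frac{t^j}{j+3}\in\Big(0,\frac29\Big].\tag{A1}$$

Define

$$\mathcal A=\mathsf D_*\partial^2+(\mathsf p_*+\tfrac x3)\partial,\qquad \mathcal G=\mathsf D_*\partial^2+(4\mathsf p_*+\tfrac x3)\partial+1-6K.$$

Differentiating the first identity in (A1) twice and three times gives

$$\mathcal A\mathsf p_*=-(\tfrac23-2K)\mathsf p_*,\qquad \mathcal GK=-3K^2.\tag{A2}$$

### 2. Units

The map $\Delta\mapsto\hat\Delta$ commutes with $\Delta(w)\to a^{-2}\Delta(aw)$. For a single step we therefore take $\Delta(w)=g^{-1}y(g|w|)$, with $g$ small. For $w>0$ set

$$D=\Delta(0)-\Delta,\quad p=-\Delta',\quad\kappa=\Delta'',\quad P=\int_w^\infty\Delta,\quad\sigma=p(0^+),$$

$$x=gw,\qquad\omega=(1+x)^{-6},\qquad\bar w=1+\min(w,1/g).$$

In these units $|\cdot|_{\rm loc}$ is the $L^2$ norm on $[w,w+1]$. Fix a small $\eta_0$. Call $y$ *admissible* if it vanishes at infinity and

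$$|y''-K|_{\rm loc}\le\eta_0\,\omega,\qquad |y''|_{\rm loc}\le e^{g^{-2}-x}.\tag{A3}$$

Then $\sigma=\frac13+O(\eta_0)$, $|\kappa|_{\rm loc}\le Cg\omega$ and $D\asymp\min(w,1/g)$. The noise $G'$ has covariance $2\sigma\delta(u)-\kappa(|u|)$. All constants are uniform over admissible $y$.

Write $X(u)=u+G(u)$ and $Y_r=M(r)-M(0)$. Let $r-T_r$ be the point where $M(r)$ is attained.

*Proof of Eq. (6).* The measure $du_w$ is stationary with unit intensity, so its second-moment density is $1-\hat\Delta''$. It is also the image of Lebesgue measure under $M$. Testing its second moment with $\chi(w)\varphi(w'-w)$ thus gives

$$\iint\mathbb E\,\chi(M(s))\,\varphi\big(M(s+r)-M(s)\big)\,ds\,dr.$$

The law of $(M(s)-s,\,M(s+r)-M(s))$ does not depend on $s$. The expression therefore equals $\int\chi\cdot\int\mathbb E\varphi(Y_r)\,dr$. ∎

Since $G$ is mixing, $\hat\Delta$ vanishes at infinity. It is therefore determined by Eq. (6).

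### 3. Three tools

**(G1) Localization.** The Borell–TIS inequality [15], summed over unit intervals, gives for $\ell\ge1$

$$\mathbb P(T_r>\ell)\le Ce^{-c\ell^2/\bar\ell},\qquad \mathbb P(|Y_r-r|>\ell)\le Ce^{-c\ell^2/\overline{r+\ell}}.$$

**(G2) Change of measure.** Perturb the mean of a centred Gaussian measure by a Cameron–Martin vector, and its covariance by a Hilbert–Schmidt operator on the Cameron–Martin space. On a small complex ball of such perturbations, the relative density is a bounded holomorphic function with values in $L^8$. This follows from its Wick expansion and hypercontractivity [15].

For white noise $dB$ of variance $2\sigma$, the relevant norms are the $L^2$ norms of the mean and of the kernel $A$. The term linear in $A$ is $(2\sigma)^{-2}\iint_{s<r}A\,dB_s\,dB_r$.

We also use a consequence of Jensen's inequality. If a variable has density at most $R$, its law weighted by $\Xi$ has a density of $L^q$ norm at most $R^{1-1/q}\|\Xi\|_q$.

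**(G3) Densities.** *Let $I\subset[0,r]$ be an interval and $1\le\ell\le\infty$. Then $\max_IX-\max_{[-\ell,0]}X$ has a density of $L^4$ norm at most $C(1+r)$.*

*Proof.* By (A1) and (A3), the spectral density of $G$ obeys

$$2q^{-2}\int_0^\infty(1-\cos qu)\,\kappa(u)\,du\ge\frac c{q^2+g^2}.$$

So the Cameron–Martin norm is at most $C$ times the $H^1$ norm.

Split the two maxima at $1$ and at $-1$. The law in question is dominated by the sum of the laws of at most four differences of maxima. In three of them the intervals are at distance at least one. A shift of norm $C(1+r)$ then equals $1$ on one interval and $0$ on the other. Conditioning on the orthogonal complement of this shift bounds the density by $C(1+r)$.

The fourth difference involves only $[-1,1]$. For Brownian increments its density is bounded, since $\max_{[-1,0]}X-X(0)$ has a bounded density and is independent of the increments on $[0,1]$. Now apply (G2). ∎

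If two such variables agree outside an event of probability $\vartheta$, interpolation between $L^1$ and $L^4$ bounds the $L^2$ distance of their densities by $C(1+r)\vartheta^{1/3}$. Together with (G1), this justifies the truncations in App. C.

## Appendix B: The explicit map

Let $N$ be a standard normal variable and $\Gamma_j$ an independent sum of $j$ unit exponentials. Let $k_j(w,r)$ and $\Phi_j(w,r)$ be the density and distribution function of $r+\sqrt{2D(r)}\,N-p(r)\Gamma_j$. Then

$$\int e^{\lambda w}k_j\,dw=E_r\,\nu^{-j},\qquad E_r=e^{\lambda r+\lambda^2D(r)},\qquad\nu=1+\lambda p(r).$$

Set $\mathcal K_jf(w)=\int_0^\infty k_j(w,r)f(r)\,dr$. A superscript $t$ means that $\Delta$ is replaced by $t\Delta$, and $\bar{\mathcal K}=\int_0^1\mathcal K_0^t\,dt$.

**Lemma 1.** *For $w>0$ and $f\in C^2$ with polynomially bounded derivatives,*

$$\mathcal K_jf=f+\bar{\mathcal K}(Df'')+\sum_{i=0}^{j+1}\mathcal K_i(pf')-(j+1)\,\mathcal K_{j+2}(\kappa f).\tag{B1}$$

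*Moreover,*

$$1-\mathcal K_01=\mathcal K_2\kappa=-\big(P+\bar{\mathcal K}(Dp)\big)'''.\tag{B2}$$

*Proof.* Let $H=\mathbb E(w-r-\sqrt{2D(r)}\,N)_+$. Since $\partial_rE_r=\lambda\nu E_r$ and $\partial_r\nu=-\lambda\kappa$, comparing transforms gives

$$-\partial_r\Phi_{j+1}=k_j+(j+1)\kappa k_{j+2},\qquad \Phi_j=-\partial_rH+p\sum_{i=0}^jk_i.$$

The heat equation gives $H=(w-r)_++D\int_0^1k_0^t\,dt$.

Multiply the first relation by $f$ and integrate by parts. Insert the second, and integrate the $H$ term by parts again. At $r=0$ we have $\Phi_{j+1}=1$ and $H=w$, so the boundary terms and $\int f''(w-r)_+\,dr$ add up to $f(w)$. This is (B1).

Taking $f=1$ gives the first equality in (B2). The second relation at $j=0$ gives $\int\Phi_0\,dr=w+\mathcal K_0p$, hence $1-\mathcal K_01=-(\mathcal K_0p)'$. Finally, $D\,\partial_w^2k_0^t=\partial_tk_0^t$ gives $(\bar{\mathcal K}(Dp))''=\mathcal K_0p-p$. ∎

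For $j\ge1$, $0<t\le2$ and $w\ge0$ we have

$$t\,k_j^t(w,r)\le C\,\bar w^{-1/2}e^{-c|r-w|/\sqrt{\bar w}}.\tag{B3}$$

To see this, use the Gaussian density for $r\ge1$ and the bounded Gamma density for $r\le1$.

By (B1) it follows that $\mathcal K_j^t1=1+O(g)$ for all $j\ge0$. Also $k_0^t\,e^{c|r-w|/\sqrt{\bar w}}\le Ck_0^{2t}$ for $t\le1$. Each kernel thus averages over a width $\sqrt{\bar w}$. Consequently, if $|f|+|\partial_xf|_{\rm loc}\le(1+x)^{-m}$, then

$$|\mathcal Kf-f|\le Cg\sqrt{\bar w}\,(1+x)^{-m}\le C\sqrt g\,(1+x)^{-m}.\tag{B4}$$

Here $\mathcal K$ is any of $\mathcal K_j$, $\mathcal K_0^t$, $\bar{\mathcal K}$. The same holds for $\mathcal K_j^t$ after multiplying the left side by $t$. For a fixed smooth, rapidly decaying function of $x$, Eq. (B1) improves the factor $\sqrt g$ to $g$.

## Appendix C: The avalanche corrections cancel

Fix $\gamma=1/30$.

**Proposition 2.** *For admissible $y$ and small $g$,*

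$$|\hat\Delta''-\mathcal K_2\kappa|_{\rm loc}\le Cg^{2-\gamma/2}\,\omega/\bar w,\tag{C1}$$

$$\Big|\int_w^\infty\hat\Delta-P-\bar{\mathcal K}(Dp)\Big|\le Cg^{1-\gamma/2}(1+x)^{-5},\tag{C2}$$

$$|\hat\Delta''|_{\rm loc}\le e^{g^{-2}-gw+g^2w/10}\quad\text{for }w\ge(1+g/4)\,g^{-3}.\tag{C3}$$

Let $L$ be a small fixed positive power of $1/g$. The sign $\lesssim$ hides a factor $O(L^C)$, with $C$ independent of that power. At the end we choose the power so that $L^C\le g^{-\gamma/2}$. *Negligible* means $O(g^m)$ for every $m$. We treat three ranges of $w$.

### 1. The far tail

Take $w$ as in (C3) and $\ell=C_1\sqrt w$. In Eq. (6) keep only $|r-w|\le\ell$, and restrict the two maxima to $[-\ell,0]$ and $[r-\ell,r]$. For large $C_1$, (G1) and (G3) bound the error by $e^{-2gw}$.

Suppose first that the two windows are independent. Then $Y_r-r$ has a density that does not depend on $r$, and a constant shift of one window bounds this density by $C\ell$. Its integral over the retained values of $r$ is $1+O(e^{-2gw})$.

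The true cross-covariance has Hilbert–Schmidt norm at most $C$ times its $H^1\otimes H^1$ norm. By (A3) this is at most $w^Ce^{g^{-2}-g(w-2\ell)}$. Since $g^2w\gg g\ell+\ln w$, this norm is small, and (G2) yields (C3).

For $w\ge3g^{-3}$, both $\hat\Delta''$ and $\mathcal K_2\kappa$ are therefore $O(e^{-gw/2})$ in the local norm.

### 2. Short distances, $w\le L^5$

We need one Brownian formula. Let $Z$ be the maximum of a Brownian motion with variance $2\sigma$ and drift $-\mu$, and let $T$ be its location. Then $Z$ is exponential with mean $\sigma/\mu$. Given $Z$, the time $T$ is the passage time to $Z$ for drift $+\mu$ [16]. Hence

$$\mathbb E\,e^{\lambda Z-sT}=\frac{2\mu}{\mu+\sqrt{\mu^2+4\sigma s}-2\sigma\lambda}.\tag{C4}$$

Restrict $X$ to $[-L^6,L^6]$, at negligible cost. By (G2), its increments have density $1+Q+\Xi$ relative to those of $u+B_u$, where

$$Q=-\frac1{4\sigma^2}\iint_{s<r}\kappa(r-s)\,dB_s\,dB_r,\qquad\|\Xi\|_2\lesssim g^2.$$

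Under the Brownian law, $Y_r$ has a bounded density on $(0,\infty)$. So $\Xi$ contributes $\lesssim g^2$ to Eq. (6).

In the terms $1$ and $Q$ we can remove the window by doubling it repeatedly. Indeed, $Q$ for one window is the conditional expectation of $Q$ for the next, and by (G1) and interpolation the changes are exponentially small in the window length.

Now $\tau_w=\int_0^\infty1\{Y_r\le w\}\,dr$ is a passage time, and $\tau_w=w+M(0)-B_{\tau_w}$. Thus $\mathbb E\tau_w=w+\sigma$, which accounts for the $1$ in Eq. (6). Itô's isometry, followed by Gaussian integration by parts, gives as distributions in $w>0$

$$\begin{aligned}\mathbb E[Q\tau_w]&={\rm const}+\frac1{2\sigma}\int_0^\infty\mathbb E\Big[1\{Y_r\le w\}\int_{s<r}\kappa(r-s)\,dB_s\Big]dr\\&={\rm const}+\int_0^\infty\mathbb E\big[\delta(Y_r-w)\,\big(p(r+T_0)-p(T_r)\big)\big]\,dr.\end{aligned}$$

The process $\tau_w-\tau_0$ is a subordinator independent of $(\tau_0,T_0)$. Its Laplace exponent $\phi(s)$ solves $\phi+\sigma\phi^2=s$. By the compensation formula for its jumps, the last integral amounts to setting $r=\tau_w+\mathsf t$ and $T_r=\mathsf t$, with an independent variable $\mathsf t$ of Laplace transform $\phi/s$.

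The contribution of $Q$ to $\hat\Delta''$ is therefore $-\partial_w\mathbb E\,p(T_0+\tau_w+\mathsf t)$. This is a kernel acting on $\kappa$. By (C4), it maps $\kappa=e^{-su}$ to

$$\frac{e^{-w\phi}}{(1+2\sigma\phi)(1+\sigma\phi)^2}.$$

The kernel $k_2$ with $D=\sigma r$ and $p=\sigma$ gives the same result, because then $\int e^{-sr}k_0\,dr=e^{-w\phi}/(1+2\sigma\phi)$. By uniqueness of Laplace transforms, the two kernels coincide.

Restoring the true $D$ and $p$ changes $k_2$ by $\lesssim g$ for $r\le L^6$, and larger $r$ are negligible. This proves (C1) for $w\le L^5$.

### 3. The bulk, $L^5\le w\le3g^{-3}$

**Reduction to two windows.** Up to negligible errors we may take $L^4\le r\le g^{-4}$ and replace $Y_r$ by $X(r)-X(0)+Z-Z'$, where

$$Z=\max_{0\le s\le L}[X(r-s)-X(r)],\qquad Z'=\max_{0\le s\le L}[X(-s)-X(0)].$$

Let $T$ and $T'$ be the maximizers. By a Gaussian shift, the generating function of this variable is $E_r\Psi$. Here $\Psi$ is the expectation of $e^{\lambda(Z-Z')}$ when $G'(r-s)$ and $G'(-s)$ are given the means

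$$\lambda\,[p(r-s)+p(s)]\qquad\text{and}\qquad\lambda\,[p(r+s)-p(s)].$$

In these means and in the covariance, multiply $\kappa|_{[0,L]}$ by $t_0$ and $\kappa|_{[r-L,r+L]}$ by $t_1$, holding $\sigma$ and $\nu$ fixed. Let $\kappa^\sharp$ be the supremum of $|\kappa|_{\rm loc}$ on the second interval. By (G2), $\Psi$ is bounded and holomorphic for

$$|\lambda|\le1/L,\qquad|\nu-1|\le C/L,\qquad|t_0|\le c/(gL),\qquad|t_1|\le c/(\kappa^\sharp L).$$

At $\lambda=0$ the two windows have the same marginal law, so $\partial_\lambda\Psi=0$ there. Hence $\Psi=1+\lambda^2\Theta(t_0,t_1)$ with $|\Theta|\le CL^2$. Cauchy's estimates give

$$\Theta(1,1)=\Theta(0,0)+[\Theta(1,0)-\Theta(0,0)]+\partial_{t_1}\Theta(0,0)+O(L^Cg\kappa^\sharp).\tag{C5}$$

**Inverting the transform.** For $F$ holomorphic in $|\lambda|\le1/L$, with $|F|\lesssim1$, put

$$\{F\}_r(w)=\frac1{2\pi}\int_{|q|\le1/(2L)}e^{-iqw}E_r(iq)F(iq)\,dq.$$

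Then $|\partial_w^j\{F\}_r|\le C\,\bar r^{-(j+1)/2}\sup|F|$.

These functions are negligible for $|w-r|\ge L\sqrt{\bar r}$. To see this, expand $F$ to an arbitrary order $m$. The polynomial gives derivatives of a Gaussian, and the remainder is $\lesssim(L/\sqrt{\bar r})^m\le L^{-m}$.

Given the increments in both windows, $X(r)-X(0)$ still has variance at least $2D(r)-CL\ge cL^4$. So the frequencies $|q|>1/(2L)$ are negligible as well. By Eqs. (6) and (B2), up to a negligible error,

$$\mathcal K_2\kappa-\hat\Delta''=\int\{\lambda^2\Theta(1,1)\}_r\,dr.\tag{C6}$$

**The cancellation.** The first two terms of (C5) depend on $r$ only through $\nu$. For such terms, integrating by parts with $\partial_rE_r=\lambda\nu E_r$ allows the replacement

$$F(\nu)\ \longrightarrow\ \kappa(r)\,\partial_\nu(F/\nu)\tag{C7}$$

in (C6). The boundary terms are negligible. The second term of (C5) is $\lesssim g$, so it becomes $\lesssim g|\kappa(r)|$.

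At $t_0=t_1=0$ the windows are independent Brownian motions with $\mu=\nu\pm\lambda\sigma$. Write $\langle\cdot\rangle=\mathbb E[e^{\lambda(Z-Z')}\,\cdot\,]$, $J=T'-T$ and $\psi=\lambda\nu$. We have $\delta Z/\delta G'(r-s)=-1\{s<T\}$, and similarly for $Z'$. The two means and the cross-covariance therefore contribute

$$\begin{aligned}\partial_{t_1}\Theta(0,0)&=\Big\langle\int_0^T[p(r)-p(r-s)]\,ds+\int_0^{T'}[p(r+s)-p(r)]\,ds+\int_0^T\!\!\int_0^{T'}\kappa(r-s+s')\,ds'\,ds\Big\rangle\\&=-\Big\langle\int_0^J(J-s)\,\kappa(r+s)\,ds\Big\rangle.\end{aligned}$$

Shift $r\to r-s$ in (C6). We have $E_{r-s}=E_re^{-\psi s}(1+O(g))$, and $\nu$ changes by $O(g)$. Up to $O(L^Cg|\kappa(r)|)$, the third term of (C5) becomes

$$-\kappa(r)\,\psi^{-2}\big\langle e^{-\psi J}-1+\psi J\big\rangle.\tag{C8}$$

The Brownian windows can now be made infinite, again by doubling. On a window of length $\ell$ the complex weights cost $e^{C\ell/L}$, while the maximizer lies in its outer half with probability at most $Ce^{-c\ell}$. Equation (C4), continued analytically, then gives

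$$\langle1\rangle=1-\frac{\lambda^2\sigma^2}{\nu^2},\qquad\langle\psi J\rangle=\frac{2\lambda^2\sigma^2}{\nu^2},\qquad\langle e^{-\psi J}\rangle=\frac{\nu+\lambda\sigma}{\nu-\lambda\sigma}\cdot\frac{\nu-\lambda\sigma}{\nu+\lambda\sigma}=1.$$

So (C8) equals $-3\sigma^2\kappa(r)/\nu^4$. The first term of (C5) is $\Theta(0,0)=-\sigma^2/\nu^2$, which (C7) turns into $+3\sigma^2\kappa(r)/\nu^4$. The two cancel.

**Conclusion.** In (C6) we may thus replace $\Theta(1,1)$ by a holomorphic function that is $\lesssim g(\kappa^\sharp+|\kappa(r)|)$. Up to negligible terms, this gives

$$\mathcal K_2\kappa-\hat\Delta''=\mathcal F'',\qquad|\mathcal F^{(j)}|\lesssim g^2\,\omega\,\bar w^{-j/2}\quad(j=0,1,2).$$

The case $j=2$ completes (C1). By (A3), $\mathcal F$ and $\mathcal F'$ are negligible at $w=3g^{-3}$. Integrating three times from infinity through the three ranges, and using (B2), gives (C2). ∎

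## Appendix D: Stability

From now on primes denote $x$-derivatives. Set

$$\mathsf D=y(0)-y,\quad\mathsf p=-y',\quad\mathsf P=\int_x^\infty y,\quad\pi=\mathsf P-\mathsf P_*,\quad h=y''-K.$$

The normalization in Eq. (5) says $\pi(0)=0$. Writing $\hat\Delta(w)=g^{-1}\hat y(x)$, one step of the flow reads

$$y^+(x)=e^ga^{-2}\hat y(ax),\qquad a^3=(\rho^+/\rho)^3=e^g\,\hat{\mathsf P}(0)/\mathsf P(0).$$

Since $0\le\epsilon\le g$, we have $ge^{-g}\le g^+\le g$.

We choose small constants in the order $\alpha,\beta,\theta_0,\bar g$. With $\tilde\omega=(1+x)^{-3}$ and $z=x+g^{1-\gamma}$, define

$$U=\mathsf p_*+\alpha\tilde\omega,\qquad V=K+\alpha\omega+\alpha^2\omega\,\frac{\ln(1+1/z)}{\ln(1/g)},\qquad\|f\|=\inf_{\tau\in\mathbb R}\,\sup_x\frac{|f-\tau\mathsf p_*|}U.$$

If $f(0)=0$, the optimal $\tau$ obeys $|\tau|\le(1+3\alpha)\|f\|$, and so $|f|\le C\|f\|\tilde\omega$.

For $g^{0.9}\le\theta\le\theta_0$, let $\mathcal B(g,\theta)$ be the set of normalized $y$ that vanish at infinity, obey the second bound in (A3), and satisfy

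$$\|\pi\|\le\beta\theta,\qquad h=h_1+h_2,\qquad|h_1|\le\theta V,\qquad|h_2|_{\rm loc}\le g^{1-\gamma}\omega/\bar w.$$

Such $y$ have $|h|_{\rm loc}\le C\theta\omega$ and are admissible. Since $\pi'''=-h$, interpolation on intervals of length $\beta^{1/3}$ gives

$$|\mathsf D-\mathsf D_*|+|\mathsf p-\mathsf p_*|\le C\beta^{1/3}\theta.\tag{D1}$$

**Proposition 3.** *If $y\in\mathcal B(g,\theta)$, then $y^+\in\mathcal B(g^+,\theta^+)$ with $\theta^+=\max(e^{-cg}\theta,(g^+)^{0.9})$. Moreover,*

$$\ln a=g/3+\zeta_2g^2+O(g^2\theta).\tag{D2}$$

### 1. The scale factor

In the variable $x$, every term of (B1) after the first carries a factor $g$. Apply (B1) with $t\Delta$ to $f=\mathsf D_*\mathsf p_*$ and integrate over $t$. This gives $\bar{\mathcal K}f=f+\frac g2(\mathsf D_*f)''+O(g\theta\tilde\omega)$. Apply (B4) to $\mathsf{Dp}-f$. Then (C2) yields

$$\hat{\mathsf P}=\mathsf P+g\,\mathsf{Dp}+\tfrac16g^2(\mathsf D_*^3)'''+O\big(g^2\sqrt{\bar w}\,\theta\tilde\omega\big).\tag{D3}$$

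At $x=0$ this reads $\hat{\mathsf P}(0)=\mathsf P_*(0)+g^2/27+O(g^2\theta)$, which proves (D2).

In particular $a\ge1+g/4$. So (C3) reproduces the second bound in (A3) for $x\ge g^{-2}$. For smaller $x$, that bound follows from (C1) and (B3).

### 2. Contraction of $\pi$

Let $\mathcal Lf=\mathcal Af-f'(0)\mathsf p_*$. Rescale (D3), using (A1), $\mathsf D-\mathsf D_*=\pi'-\pi'(0)$ and $\mathsf p-\mathsf p_*=\pi''$. The result is

$$\pi^+=\pi+g\mathcal L\pi+g^2S+O\big(g\theta(\theta+\sqrt g)\,\tilde\omega\big),\tag{D4}$$

$$S=\tfrac16x(\mathsf D_*\mathsf p_*)'+\tfrac16(\mathsf D_*^3)'''+\zeta_2(x\mathsf P_*'-3\mathsf P_*).$$

We claim that every decaying $f$ with $f(0)=0$ and $|f'''|_{\rm loc}\le C\theta\omega$ satisfies

$$\|f+g\mathcal Lf\|\le(1-cg)\|f\|+Cg^{3/2}\theta.\tag{D5}$$

Write $f=\chi+\tau\mathsf p_*$ with $|\chi|\le\|f\|U$. By (A2), modulo multiples of $\mathsf p_*$,

$$f+g\mathcal Lf\equiv(1+g\mathcal A)\chi-g\tau(\tfrac49-2K)\mathsf p_*.$$

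By Taylor's formula, $1+g\mathcal A$ acts on $\chi$ and on $\|f\|U$ as the average over the two points $x+g(\mathsf p_*+x/3)\pm\sqrt{2g\mathsf D_*}$, up to $O(g^{3/2}\theta\tilde\omega)$. Both points are nonnegative, because $\mathsf D_*\le x/3$, and $\mathsf p_*\ge1/6$ for $x\le g$. Hence

$$|(1+g\mathcal A)\chi|\le\|f\|(1+g\mathcal A)U+Cg^{3/2}\theta\tilde\omega.$$

Finally, $0<K\le2/9$ gives

$$\mathcal AU+(1+3\alpha)(\tfrac49-2K)\mathsf p_*\le-(\tfrac29-\tfrac43\alpha)\mathsf p_*+\alpha\mathcal A\tilde\omega\le-cU.$$

The last step holds for small $\alpha$, since $\mathsf p_*>0$ and $\mathcal A\tilde\omega/\tilde\omega\to-1$ at infinity. This proves (D5).

Since $\theta$, $\sqrt g$ and $g/\theta$ are all small compared with $\beta$, Eqs. (D4) and (D5) give $\|\pi^+\|\le e^{-cg}\beta\theta$, with a smaller $c$.

### 3. Contraction of $h$

The remainder in (C1) meets the bound required of $h_2^+$, with a factor $g^{\gamma/2}$ to spare. We take it as $h_2^+$.

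Let $\mathcal Tf=\mathcal K_2f-3g\,\mathcal K_4(Kf)$. Apply (B1) to $K$, and use (A2), (B4) and (D1). This gives

$$h_1^+(x)=e^g(\mathcal Th)(ax)+O(g\beta^{1/3}\theta\omega).\tag{D6}$$

The kernel of $\mathcal T$ is $\mathbb E\big[(1-\tfrac g2K\Gamma_2^2)\,k_0(w+p\Gamma_2,r)\big]$. Since $|1-s|\le1-s+s^2$, its absolute value exceeds it by at most $Cg^2k_6$. Therefore

$$|\mathcal Th_1|\le\theta\,(\mathcal TV+Cg^2\omega).$$

We evaluate $\mathcal TV$ by (B1). For the part $V_0=K+\alpha\omega$,

$$e^g(\mathcal TV_0)(ax)=V_0+g\,\mathcal GV_0+O(g\theta\omega).$$

Here $\mathcal GV_0=-3K^2+\alpha\mathcal G\omega\le-\alpha\omega/2$ for small $\alpha$, because $K>0$ and $\mathcal G\omega/\omega\to-1$.

For the logarithmic part put $v=\ln(1+1/z)$. We have $v''\le z^{-2}$ and $v'=-1/(z+z^2)$. Also $\mathsf D\le x(\sigma+Cz)$ and $\mathsf p\ge\sigma-Cz$. Hence

$$\mathsf Dv''+4\mathsf pv'\le C-3\sigma/z.$$

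The kernels have width $g\sqrt{\bar w}\le g^{\gamma/2}z$ in the variable $x$, so averaging changes these two terms by $O(g^{\gamma/2}/z)$. All other terms contribute $O(g\omega\ln(1/g))$ to $e^g(\mathcal T(\omega v))(ax)-\omega v$. Since $3\sigma$ is close to $1$, we obtain

$$e^g(\mathcal TV)(ax)\le V-g\Big(\frac\alpha4+\frac{\alpha^2}{2z\ln(1/g)}\Big)\omega.\tag{D7}$$

The gain in (D7) absorbs the three remaining losses:

- the error in (D6), because $\beta^{1/3}\ll\alpha$;
- the term $|\mathcal Th_2|\le Cg^{1-\gamma}\omega/\bar w\le Cg^{1+\gamma}\theta(1+1/z)\omega$, where we used (B3) and $\theta\ge g^{1-3\gamma}$;
- the change of weight from $g$ to $g^+$, since $V^+\ge V-g\alpha^2\omega$.

Thus $|h_1^+|\le e^{-cg}\theta V^+$, and Proposition 3 follows. ∎

## Appendix E: Proof of the theorem

For small $\eta$ we have $y_0\in\mathcal B(g_0,\theta_0)$. The sequence $g_n$ is nonincreasing and tends to $\epsilon$, so Proposition 3 applies at every step.

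### 1. The case $\epsilon=0$

Here $1/g_{n+1}=1/g_n+1+O(g_n)$, so $ng_n\to1$. Taking $c\le0.9$, we get $\theta_n=\theta_0(g_n/g_0)^c$, which gives the bound on $y_n$. By (D2), $\ln(g_n\rho_n^3)$ has summable increments $O(g_n^2)$. This proves (a).

### 2. The case $\epsilon>0$

Now $\theta_n\to\epsilon^{0.9}$. This gives the bound on $y_n''$, and (D2) gives the exponent.

For the shape, define

$$y_2(x)=\frac{y_*(x)}{\mathsf D_*(x)}\int_0^x\frac{S+\tau\mathsf p_*}{y_*}.\tag{E1}$$

The coefficient of $\tau$ is positive, so we can fix $\tau$ by $\int_0^\infty y_2=0$. The function $y_2$ is smooth with Gaussian decay. The value of $\zeta_2$ makes $S(0)=0$, and hence $y_2(0)=\tau$. Differentiating $\mathsf D_*y_2/y_*$ and using (A1) shows that $\mathsf P_2=\int_x^\infty y_2$ solves $\mathcal L\mathsf P_2+S=0$.

Apply (D4) and (D5) to $f_n=\pi_n-\epsilon\mathsf P_2$. This gives

$$\|f_{n+1}\|\le(1-cg_n)\|f_n\|+Cg_n\big(\theta_n^2+\theta_n\sqrt{g_n}+g_n-\epsilon\big).$$

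So $\|f_n\|\le C\epsilon^{1.4}$ for large $n$, while $|f_n'''|_{\rm loc}\le C\epsilon^{0.9}$. Interpolation on intervals of length $\epsilon^{1/6}$ gives $|f_n'|+|f_n''|\le C\epsilon^{16/15}$, as claimed.

### 3. Identification with the two-loop equation

Insert $\Delta=\epsilon y_*+\epsilon^2\tilde y$ and $\zeta=\epsilon/3+\zeta_2\epsilon^2$ into Eq. (3), and integrate from $x$ to infinity. Order $\epsilon^2$ is (A1). With $\tilde{\mathsf P}=\int_x^\infty\tilde y$, order $\epsilon^3$ is

$$\mathcal L\tilde{\mathsf P}+\zeta_2(x\mathsf P_*'-3\mathsf P_*)+\tfrac12\big[\mathsf D_*(\mathsf p_*^2+\tfrac19)\big]'=0.\tag{E2}$$

By (A1), $(\mathsf D_*\mathsf p_*)'=\frac19-\frac13(\mathsf D_*+x\mathsf p_*)$. Therefore

$$\tfrac16(\mathsf D_*^3)''=\tfrac12\mathsf D_*(\mathsf p_*^2+\tfrac19)-\tfrac16(\mathsf D_*^2+x\mathsf D_*\mathsf p_*),$$

and (E2) becomes $\mathcal L\tilde{\mathsf P}+S+\frac12\mathsf D_*\mathsf p_*=0$. Since $\mathcal L\mathsf P_*=\mathsf D_*\mathsf p_*$, it is solved by $\tilde y=y_2-y_*/2$. This is the second-order coefficient of $\epsilon e^{-\epsilon/2}(y_*+\epsilon y_2)$.

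### 4. The self-similar solution

For $g=\epsilon$, the step maps $\mathcal B(\epsilon,\epsilon^{0.9})$ into itself. This set contains $y_*$ and is convex. It is compact in the uniform norm, since its elements are equicontinuous, decay uniformly, and obey bounds that survive weak limits.

The step is continuous on this set. Uniform convergence of $y$, with the uniform Lipschitz bound on $D$, gives locally uniform convergence in law of $G$. By (G1), each $Y_r$ then converges in law. Equation (6) gives weak convergence of $\hat\Delta''$, and the uniform bound (C1) turns this into convergence of $\hat y$ and of its integral.

Schauder's theorem now provides a fixed point $y^+=y$, that is, a covariance with $e^\epsilon\hat\Delta(w)=a^2\Delta(w/a)$. The estimates above apply to this constant orbit, which completes the proof of (b). ∎
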